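\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step-#1}}:}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mov}{Mov}
\title{Invariant $C^*$-subalgebras, pure states and singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

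\begin{document}

\begin{abstract}
Let $\Gamma$ be an infinite countable linear group. We show that every unital $\Gamma$-invariant $C^*$-subalgebra of $C_r^*(\Gamma)$ comes from a normal subgroup if and only if $\Gamma$ is simple or has trivial amenable radical. This covers the center-free higher rank lattices and provides infinite amenable examples. The singularity of inequivalent pure states replaces the missing conditional expectation. The method also applies to three large classes of $C^*$-simple groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many rigidity theorems for group operator algebras rest on one observation. If the restriction of a state to an invariant subalgebra is singular to its translate by $g$, then the state vanishes at $\lambda(g)$ (see, e.g., \cite{KK,Haa,HK}). Amrutam and Hartman \cite{AH} applied this to relative commutants in a boundary crossed product. They deduced that, for certain lattices, the non-trivial invariant subalgebras of $C_r^*(\Gamma)$ are co-amenable.

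We apply singularity to the pure states of the invariant subalgebra itself, and this lets us identify the subalgebra. Following Amrutam and Jiang \cite{AJ}, a group $\Gamma$ has the \emph{$C^*$-ISR property} if every unital $C^*$-subalgebra of $C_r^*(\Gamma)$ which is invariant under conjugation by $\Gamma$ equals $C_r^*(N)$ for some $N\triangleleft\Gamma$. They proved that an infinite countable group with this property is either $C^*$-simple, or simple and amenable \cite[Theorem~1.4]{AJ}. Our first result establishes the converse for linear groups over arbitrary fields.

\begin{theorem}\label{thm:linear}
An infinite countable linear group has the $C^*$-ISR property if and only if it is simple or has trivial amenable radical.
\end{theorem}

For instance, let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group of higher rank with trivial center and no compact factors. Together with Margulis' normal subgroup theorem, Theorem~\ref{thm:linear} shows that every unital invariant $C^*$-subalgebra other than $\CC$ is $C_r^*(N)$ for a normal subgroup $N$ of finite index. For lattices in groups without rank one factors, Kalantar and Panagopoulos \cite{KP} proved this assuming an equivariant conditional expectation onto the subalgebra. Amrutam \cite{Amr} removed that assumption for $\mathrm{PSL}_n(\mathbb Z)$.

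The most general earlier result is due to Amrutam, Klisse and Pagliero \cite{AKP}. They prove the $C^*$-ISR property for finite products of inner $C^*$-selfless groups. These include the groups of \cite{AJ} and the Zariski dense subgroups of $\mathrm{PSL}_d(\mathbb R)$. An inner $C^*$-selfless group satisfies no mixed identity. This already excludes $\mathrm{PSp}_{2n}(\mathbb Z)$ for $n\ge2$, since a symplectic transvection commutes with its conjugate by any symplectic involution. Theorem~\ref{thm:linear} also applies to $\mathrm{PSL}_2(\overline{\mathbb F}_p)$. To our knowledge, no infinite amenable group was known to have the $C^*$-ISR property.

Linearity plays a small role in the proof. We write $\Rad(H)$ for the amenable radical of $H$, and we count the trivial group as $C^*$-simple. We say that $\Gamma$ has \emph{polynomial averaging} if there is $c>0$ such that, for every finite $F\subset\Gamma\setminus\{e\}$ and all sufficiently large $n$, there are $g_1,\dots,g_n\in\Gamma$ with
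\[\Big\|\sum_{j=1}^n\lambda(g_jfg_j^{-1})\Big\|\le n^{1-c},\qquad f\in F.\]

\begin{theorem}\label{thm:main}
A countable $C^*$-simple group $\Gamma$ has the $C^*$-ISR property in each of the following cases.
\begin{enumerate}
\item[(a)] $H/\Rad(H)$ is $C^*$-simple for every subgroup $H\le\Gamma$.
\item[(b)] $\Gamma$ has polynomial averaging.
\item[(c)] Every normal subgroup of $\Gamma$ is finitely generated.
\end{enumerate}
\end{theorem}

Condition (a) can fail only if $\Gamma$ has a subquotient with trivial amenable radical that is not $C^*$-simple; the first such groups were found by Le Boudec \cite{LB}. Condition (b) holds for all Powers groups and for the countable groups treated in \cite{AKP} by inner $C^*$-selflessness (Example~\ref{ex:poly}). Condition (c) holds for finitely generated just infinite groups, such as Thompson's group $V$, which is $C^*$-simple by \cite{LBMB}. We expect that none of the three conditions is needed.

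\begin{conjecture*}
Every countable $C^*$-simple group has the $C^*$-ISR property.
\end{conjecture*}

We do not prove the conjecture. We reduce it to a statement about subgroups, and we obtain the following for all countable $C^*$-simple groups.

\begin{theorem}\label{thm:all}
Let $\Gamma$ be a countable $C^*$-simple group and $\A\subset C_r^*(\Gamma)$ a unital invariant $C^*$-subalgebra. The following are equivalent.
\begin{enumerate}
\item $\A=C_r^*(N)$ for some $N\triangleleft\Gamma$.
\item $\A$ is simple.
\item $\A$ is generated by elements of the group ring $\CC\Gamma$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

All groups are countable and discrete. Let $\tau$ be the canonical trace on $L(\Gamma)$. For $a\in L(\Gamma)$, put $\hat a(g)=\tau(a\lambda(g)^*)$ and $\supp a=\{g:\hat a(g)\ne0\}$. The support of a subalgebra is the union of the supports of its elements. For $H\le\Gamma$, let $\E_H$ be the canonical conditional expectation onto $C_r^*(H)$.

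If $\A\subset C_r^*(\Gamma)$ is invariant, then $\supp\A$ generates a normal subgroup $N_\A$. Comparing Fourier coefficients shows that $\E_{N_\A}$ fixes $\A$ pointwise. Hence $\A\subset C_r^*(N_\A)$.

\subsection*{Boundaries and $C^*$-simplicity}
We write $\partial H$ for the Furstenberg boundary of a group $H$, and use the following facts from \cite{KK,BKKO}. The orbit closure of any probability measure on $\partial H$ contains every point mass, and the point stabilizers are amenable. They all equal $\Rad(H)$ if and only if $H/\Rad(H)$ is $C^*$-simple. A $C^*$-simple group has trivial amenable radical, and its normal subgroups are $C^*$-simple.

A subgroup of $\Gamma$ is \emph{confined} if some finite subset of $\Gamma\setminus\{e\}$ meets all its conjugates. Suppose that $\Gamma$ is $C^*$-simple. Then it has no amenable confined subgroup \cite{Ken}. It also has \emph{Powers averaging} \cite{Haa,Ken}: for every finite $F\subset\Gamma\setminus\{e\}$ and $\epsilon>0$, there are $g_1,\dots,g_n\in\Gamma$ with
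\[\Big\|\sum_{j=1}^n\sum_{f\in F}\lambda(g_jfg_j^{-1})\Big\|<\epsilon n.\]

\subsection*{Three classical tools}
For a finitely supported function $u\ge0$ on $H$, the norm $\|\lambda(u)\|$ increases with $u$. \emph{Herz's principle} \cite{Her} gives $\|\lambda(u)\|\le\|\lambda_{H/K}(u)\|$ for every $K\le H$. If $K$ is amenable, equality holds by weak containment.

\emph{Neumann's lemma} \cite{Neu} concerns a group $H$ acting on a set. If $X$ and $Y$ are finite subsets and every point of $X$ has an infinite orbit, then $hX\cap Y=\emptyset$ for some $h\in H$.

\emph{Kishimoto's theorem} \cite[Section~2]{Kis} concerns an automorphism $\alpha$ of a separable simple $C^*$-algebra. If $\pi\circ\alpha$ is equivalent to $\pi$ for every irreducible representation $\pi$, then $\alpha$ is implemented by a unitary multiplier.

\subsection*{Tethered subgroups}
The subgroups produced by singularity will be of the following kind.

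\begin{definition}
A finite set $F\subset\Gamma\setminus\{e\}$ \emph{covers} a subgroup $H\le\Gamma$ if every point of $\partial H$ is fixed by some element of $F\cap H$.

Let $N\triangleleft\Gamma$. A subgroup $H\le N$ is \emph{tethered in $N$} if, for every finite $S\subset N$, there is a finite $F\subset N\setminus\{e\}$ which covers every $\Gamma$-conjugate of $H$ that does not contain $S$.
\end{definition}

We next describe the groups to which our results apply.

\begin{example}\label{ex:rad}
If $H$ is linear, then $H/\Rad(H)$ is $C^*$-simple \cite[Corollary~1]{FLB}. So linear groups satisfy condition (a). The same is true of groups with only countably many amenable subgroups, such as free Burnside groups of large odd exponent. Indeed, $H/\Rad(H)$ then has countably many amenable subgroups and trivial amenable radical, so it is $C^*$-simple by \cite[Theorem~1.7]{BKKO}.
\end{example}

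\begin{example}\label{ex:poly}
Suppose that $f_j(\Gamma\setminus D_j)\subset D_j$ for $1\le j\le n$, and that no element lies in more than $d$ of the sets $D_j\subset\Gamma$. For unit vectors $\xi,\eta$, we have $|\langle\lambda(f_j)\xi,\eta\rangle|\le\|1_{D_j}\xi\|+\|1_{D_j}\eta\|$. Hence $\|\sum_j\lambda(f_j)\|\le2\sqrt{nd}$. The definition of a Powers group provides such sets for suitable conjugates of $F$, with $d=1$. Ozawa's property $\mathrm P_{\mathrm{PHP}}$ \cite{Oza} provides them with $d\le\sqrt n$. Both therefore imply polynomial averaging.

A group is inner $C^*$-selfless if the diagonal embedding of $C_r^*(\Gamma)$ into some ultrapower extends to an embedding of $C_r^*(\Gamma*\langle h\rangle)$ which sends $h$ to a family of group elements. The estimate with $d=1$ applies to $f_j=h^jfh^{-j}$ in the free product. So these groups have polynomial averaging as well. Finally, polynomial averaging passes to finite products: choose the $g_j$ coordinatewise and apply Herz's principle.
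\end{example}

\begin{example}\label{ex:amenable}
We say that a group $\Gamma$ satisfies $(*)$ if it is infinite and amenable, it has no proper confined subgroup, and the augmentation ideal is the only non-zero proper closed ideal of $C_r^*(\Gamma)$. Such a group is simple. We check that every infinite simple amenable linear group satisfies $(*)$. The statement about confined subgroups is due to Hartley and Zalesskii \cite{HZ}.

By the Tits alternative \cite{Tit}, $\Gamma$ is solvable-by-locally finite, hence locally finite. It is therefore of Lie type over an infinite locally finite field \cite{HS,Tho}. So $\Gamma$ is an increasing union of finite simple groups $Q_i$ of Lie type, over fields whose size tends to infinity. Let $\epsilon_i$ be the maximum of $|\chi(g)|/\chi(e)$ over $g\in Q_i\setminus\{e\}$ and the non-trivial irreducible characters $\chi$ of $Q_i$. Gluck's estimate \cite{Glu} gives $\epsilon_i\to0$.

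Let $Q\le\Gamma$ be finite. Once $Q\le Q_i$ and $\epsilon_i<1/|Q|$, the orthogonality relations show that each such $\chi$ contains every irreducible character of $Q$. Thus a non-trivial unitary representation of $\Gamma$ is injective on every $\CC Q$, and hence on $C_r^*(\Gamma)$. This proves the assertion about ideals.

Now let $H$ be a proper subgroup and $X_i=Q_i/(Q_i\cap H)$. For large $i$, the simple group $Q_i$ acts faithfully on $X_i$, so $|X_i|\to\infty$. A non-trivial element of $Q_i$ fixes at most $1+\epsilon_i|X_i|$ points. Given a finite $F\subset\Gamma\setminus\{e\}$, some point of some $X_i$ is therefore moved by every element of $F$. So $H$ is not confined.
\end{example}

We finish with a lemma on amenable radicals. Call a subgroup of $\Lambda$ \emph{large} if it contains the first term of a finite chain $\Delta_0\triangleleft\Delta_1\triangleleft\dots\triangleleft\Delta_r=\Lambda$ with amenable quotients $\Delta_{i+1}/\Delta_i$.

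\begin{lemma}\label{lem:large}
An amenable subgroup $Q\le\Lambda$ which is normalized by a large subgroup is contained in $\Rad(\Lambda)$.
\end{lemma}
\begin{proof}
Passing to the quotient, we may assume that $\Rad(\Lambda)$ is trivial. Then so is each $\Rad(\Delta_i)$. We show by induction on $r$ that $Q$ is trivial, the case $r=0$ being clear. The induction hypothesis, applied in $\Delta_{r-1}$, gives $Q\cap\Delta_{r-1}=\{e\}$. Since $[Q,\Delta_0]\subset Q\cap\Delta_{r-1}$, the group $Q$ lies in the centralizer $C$ of $\Delta_0$ in $\Lambda$. The series $(C\cap\Delta_i)_i$ shows that $C$ is amenable. Moreover, $\Delta_1$ normalizes $C$. So $C$ is trivial, by the induction hypothesis for the chain starting at $\Delta_1$.
\end{proof}

\section{The Singularity of Pure States}

In this section, $\A\subset C_r^*(\Gamma)$ is a unital invariant $C^*$-subalgebra and $N=N_\A$. For an irreducible representation $\pi$ of $\A$, let
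\[H_\pi=\{g\in N:\pi\circ\Ad\lambda(g)\text{ is equivalent to }\pi\}.\]
Every $\Gamma$-conjugate of $H_\pi$ is again of this form. If $g\in N\setminus H_\pi$, the vector states of $\pi$ are singular to their translates by $g$. The next proposition is the counterpart of \cite[Proposition~3.1]{AH}.

\begin{prop}\label{prop:singular}
There is a unital representation $\rho$ of $C_r^*(H_\pi)$ such that $\rho\circ\E_{H_\pi}|_\A$ is a non-zero multiple of $\pi$.
\end{prop}
\begin{proof}
Extending a vector state of $\pi$, we obtain a representation $\sigma$ of $C_r^*(N)$ whose restriction to $\A$ contains $\pi$. Let $p\in\sigma(\A)'$ be the projection onto the closed span of all copies of $\pi$. For $g\in N$, the projection $\sigma(\lambda(g))p\sigma(\lambda(g))^*$ plays the same role for $\pi\circ\Ad\lambda(g)^*$. So it equals $p$ if $g\in H_\pi$, and it is orthogonal to $p$ otherwise.

Let $\rho$ be the representation of $C_r^*(H_\pi)$ on the range of $p$. The identity $p\sigma(b)p=\rho(\E_{H_\pi}(b))$ holds for $b=\lambda(g)$, hence for all $b\in C_r^*(N)$. Taking $b\in\A$ gives the claim.
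\end{proof}

\begin{prop}\label{prop:tether}
Let $a\in\A$ and $s\in\supp a$. There is a finite set $F\subset\langle\supp a\rangle\setminus\{e\}$ which covers every $H_\pi$ not containing $s$. Consequently, every $H_\pi$ is tethered in $N$.
\end{prop}
\begin{proof}
Assume that $\|a\|\le1$, and put $\delta=|\hat a(s)|^2$. Choose a contraction $a_0$ with finite support $Q\subset\langle\supp a\rangle$ such that $\|a-a_0\|<\delta/8$. Let $F=Q^{-1}Q\setminus\{e\}$.

Suppose that $s\notin H=H_\pi$, and write $D(b)=\E_H(b^*b)-\E_H(b)^*\E_H(b)$. Then
\[\|D(a)-D(a_0)\|<\delta/2,\qquad\tau(D(a))=\sum_{g\notin H}|\hat a(g)|^2\ge\delta.\]
Since $\rho\circ\E_H$ is multiplicative on $\A$, we also have $D(a)\in\ker\rho$.

Let $z\in\partial H$. The states of $C(\partial H)\rtimes_rH$ which vanish on $\ker\rho$ form a non-empty compact $H$-invariant set. Hence one of them, say $\omega$, restricts to the point mass at $z$. As $C(\partial H)$ lies in the multiplicative domain of $\omega$, we have $\omega(\lambda(h))=0$ whenever $hz\ne z$. If no element of $F\cap H$ fixes $z$, then $\omega(D(a_0))=\tau(D(a_0))$. This gives
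\[\delta\le(\tau-\omega)(D(a))\le2\|D(a)-D(a_0)\|<\delta,\]
a contradiction. So $F$ covers $H$.

The last assertion follows because a finite subset of $N$ lies in the subgroup generated by finitely many elements of $\supp\A$.
\end{proof}

Our strategy has two parts. In Section~\ref{sec:correspondence}, we show that tethering forces $H_\pi=N$. Kishimoto's theorem then makes the action of $N$ on $\A$ inner, and it remains to rule out a non-trivial relative commutant. The next lemma does this. The factorization of the group unitaries with which it begins goes back to Chifan and Das \cite{CD}; see also \cite{DJ}.

\begin{lemma}\label{lem:split}
Let $G$ be a group which has trivial amenable radical or satisfies $(*)$. Let $\M\subset L(G)$ be a unital invariant von Neumann subalgebra whose support generates $G$. If every $\Ad\lambda(g)$ is inner on $\M$, then $\M'\cap L(G)=\CC$.
\end{lemma}
\begin{proof}
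An FC-group, that is, a group with finite conjugacy classes, is amenable and is not infinite simple. So $G$ has no non-trivial normal FC-subgroup. In particular, it is i.c.c.

Put $\cP=\M'\cap L(G)$, and write $\lambda(g)=a_gb_g$ with unitaries $a_g\in\M$ and $b_g\in\cP$. The center of $\M$ is fixed by $G$, so $\M$ is a factor. The trace preserving expectation onto $\M$ therefore sends $\lambda(g)$ to $\tau(b_g)a_g$. Hence
\begin{equation}\label{eq:coeff}
\hat x(g)=\overline{\tau(b_g)}\,\tau(xa_g^*),\qquad x\in\M.
\end{equation}

\step{1} If the functionals $x\mapsto\hat x(s)$ and $x\mapsto\hat x(s')$ on $\M$ are non-zero and proportional, then $s=s'$.

By \eqref{eq:coeff}, $a_s$ and $a_{s'}$ are proportional. So $s^{-1}s'$ lies in the normal subgroup $R=\{g:\lambda(g)\in\cP\}$. For $x\in\M$, the square summable function $\hat x$ is invariant under conjugation by $R$. Thus the elements of $\supp\M$ have finite $R$-orbits, and then so do all elements of $G$. Hence $R$ is an FC-group, and it is trivial.

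\smallskip
Assume from now on that $\cP\ne\CC$. Choose $t_0\ne e$ in $\supp\cP$, and let
\[T=\{t\in G:\hat y(t)=\hat y(t_0)\text{ for all }y\in\cP\}.\]
This is a finite set containing $t_0$, so its normalizer $H$ is a proper subgroup of $G$. Fix $s\in\supp\M$ with $s\notin H$.

\step{2} There is a finite $F\subset G\setminus\{e\}$ such that $s\in gHg^{-1}$ whenever $F\cap gFg^{-1}=\emptyset$.

Suppose not. Let the finite sets $F_n$ increase to $G\setminus\{e\}$, and choose $g_n$ with $F_n\cap g_nF_ng_n^{-1}=\emptyset$ and $s\notin g_nHg_n^{-1}$. We indicate conjugation by $g_n$ with a superscript $(n)$. After passing to a subsequence, there is $t\in T$ with $st^{(n)}s^{-1}\notin T^{(n)}$ for all $n$. Put $w_n=st^{(n)}$.

On any finite subset of $G\times G$, both maps $(u,v)\mapsto uv^{(n)}$ and $(u,v)\mapsto v^{(n)}u$ are injective for large $n$. Moreover, the Fourier coefficients of a product $xy$ are bounded by $\|x\|_2\|y\|_2$. Approximating in $\|\cdot\|_2$, we get
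\[\tau\big(xy^{(n)}\lambda(w_n)^*\big)\longrightarrow\hat x(s)\hat y(t),\qquad x,y\in L(G).\]
For $x\in\M$ and $y\in\cP$, we have $xy^{(n)}=y^{(n)}x$, and for some such $x,y$ the limit is non-zero. So there is a pair $(u,v)$ with $v^{(n)}u=w_n$ for infinitely many $n$. Computing the coefficient of $y^{(n)}x$ along these $n$ gives
\[\hat x(s)\hat y(t)=\hat x(u)\hat y(v),\qquad x\in\M,\ y\in\cP.\]
Step-1 yields $u=s$, and then $v\in T$. Thus $st^{(n)}s^{-1}=v^{(n)}\in T^{(n)}$ for these $n$, a contradiction.

\step{3} The subgroup $H$ cannot exist.

Let $K$ be the union of those finite orbits of $H$, acting on $G$ by conjugation, which meet $F$. It is a finite set normalized by $H$. We claim that
\begin{equation}\label{eq:finite}
s\notin gHg^{-1}\quad\Longrightarrow\quad F\cap gKg^{-1}\ne\emptyset.
\end{equation}
Indeed, Neumann's lemma gives $h\in H$ such that $h(F\setminus K)h^{-1}$ misses $g^{-1}Fg$. If $F$ misses $gKg^{-1}$, then Step-2 applies to $gh$.

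Suppose first that $G$ satisfies $(*)$. By Neumann's lemma, there are $|K|+1$ pairwise disjoint conjugates $c_iFc_i^{-1}$. Every conjugate of $K$ misses one of them. By \eqref{eq:finite}, every conjugate of $H$ then contains some $c_isc_i^{-1}$. So $H$ is a proper confined subgroup, contrary to $(*)$.

Suppose now that $\Rad(G)$ is trivial. Consider the closure of the set of conjugates of $(H,K)$ in $2^G\times2^G$. For each pair $(H',K')$ in it, $K'$ is a finite set normalized by the subgroup $H'$, and $K'$ meets $F$ if $s\notin H'$. Among the pairs with $s\notin H'$, choose $(H_0,K_0)$ with $|K_0|$ minimal. The family
\[\mathcal K=\{gK_0g^{-1}:s\notin gH_0g^{-1}\}\]
is finite, because a limit of distinct sets of size $|K_0|$ has smaller size.

The element $s$ normalizes every conjugate of $K_0$ outside $\mathcal K$. So its normal closure $L$ acts on the conjugates of $K_0$ by finitely supported permutations. The kernel $L_0$ of this action is normal in $G$, and $L/L_0$ is locally finite. The centralizer $C=C_G(L)$ permutes $\mathcal K$. Hence any $k\in K_0\cap F$ has a finite orbit under the normal subgroup $L_0C$.

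The elements with a finite $L_0C$-orbit form a normal subgroup of $G$. Its intersection with $L_0C$ is an FC-group, hence trivial. So $k$ centralizes $L_0$ and $C$. Next, $C_G(L_0)\cap L$ is normal and abelian-by-locally finite, hence trivial. This gives $C_G(L_0)\le C$. Thus $k$ lies in the center of $C$, which is trivial. This contradicts $k\in F$.
\end{proof}

\begin{prop}\label{prop:inner}
Suppose that $N$ is $C^*$-simple or satisfies $(*)$. If $H_\pi=N$ for every irreducible representation $\pi$ of $\A$, then $\A=C_r^*(N)$.
\end{prop}
\begin{proof}
We may assume that $\A\ne\CC$. Let $J$ be $C_r^*(N)$ in the first case and the augmentation ideal in the second. It is the smallest non-zero closed ideal of $C_r^*(N)$. Put $\A_0=\A\cap J$, so that $\A=\A_0+\CC$ and $\A_0\ne0$.

An irreducible representation of $\A_0$ extends to an irreducible representation $\pi$ of $\A$. By Proposition~\ref{prop:singular}, a multiple of $\pi$ extends to a representation of $C_r^*(N)$. This extension does not vanish on $J$, so it is faithful. Hence $\A_0$ is simple. By Kishimoto's theorem, for each $g\in N$ the automorphism $\Ad\lambda(g)$ of $\A_0$ is implemented by a unitary multiplier $a_g$.

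The support projection of $\A_0$ in the factor $L(N)$ is invariant, so it equals $1$. We may therefore view $a_g$ in $\M=\A_0''=\A''$. By Lemma~\ref{lem:split}, $a_g^*\lambda(g)$ is a scalar. So every $\lambda(g)$ multiplies $\A_0$, and $\A_0$ is an ideal of $C_r^*(N)$. Thus $\A_0=J$ and $\A=C_r^*(N)$.
\end{proof}

\section{Correspondence of invariant algebras and normal subgroups}\label{sec:correspondence}

We now show that a proper tethered subgroup obstructs averaging. Our first estimate holds in any group. Its random ordering and telescoping argument is borrowed from the construction of Ramsey partitions of finite metric spaces by Mendel and Naor \cite{MN}.

\begin{prop}\label{prop:ladder}
Let $H\le\Gamma$ and $r\ge1$. Let $S_0\subset\dots\subset S_r$ be finite symmetric subsets of $\Gamma\setminus\{e\}$ with $S_0\not\subset H$. Suppose that, for each $m<r$, the set $S_{m+1}$ covers every conjugate of $H$ not containing $S_m$. Then
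\[\Big\|\sum_{j=1}^n\sum_{f\in S_r}\lambda(g_jfg_j^{-1})\Big\|\ge n^{1-1/r}\qquad\text{for all }g_1,\dots,g_n\in\Gamma.\]
\end{prop}
\begin{proof}
Put $H_j=g_jHg_j^{-1}$, $S_m^j=g_jS_mg_j^{-1}$ and $I_m(j)=\{i:S_m^j\not\subset H_i\}$. Then $j\in I_0(j)\subset\dots\subset I_r(j)\subset\{1,\dots,n\}$. So for each $j$, there is $m_j<r$ with
\[|I_{m_j}(j)|\ge n^{-1/r}|I_{m_j+1}(j)|.\]
Given a linear order on the indices, call $j$ \emph{good} if the first element of $I_{m_j+1}(j)$ belongs to $I_{m_j}(j)$. For a uniformly random order, this has probability at least $n^{-1/r}$. After renumbering, we may assume that at least $n^{1-1/r}$ indices are good for the usual order.

Let $J_i$ be the set of good $j$ with $\min I_{m_j+1}(j)=i$. Define
\[v_i=\sum_{j\in J_i}1_{S^j_{m_j+1}},\qquad u_i=v_i+\dots+v_n,\qquad u_{n+1}=0.\]
By construction, $u_{i+1}$ is supported in $H_i$, and $S^j_{m_j+1}$ covers $H_i$ for every $j\in J_i$.

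Let $\kappa$ be the permutation representation of $H_i$ on one of its orbits in $\partial H_i$, and let $v_i'=v_i1_{H_i}$. The matrix of $\kappa(v_i')$ has non-negative entries, and its diagonal entries are at least $|J_i|$. The matrix of $\kappa(u_{i+1})$ is symmetric with non-negative entries. Its norm is therefore the supremum of $\langle\kappa(u_{i+1})\eta,\eta\rangle$ over unit vectors $\eta\ge0$. Since the stabilizers are amenable, Herz's principle gives
\begin{align*}
\|\lambda(u_i)\|&\ge\|\lambda(v_i'+u_{i+1})\|=\|\kappa(v_i'+u_{i+1})\|\\
&\ge|J_i|+\|\kappa(u_{i+1})\|=|J_i|+\|\lambda(u_{i+1})\|.
\end{align*}
Hence $\|\lambda(u_1)\|\ge\sum_i|J_i|\ge n^{1-1/r}$. As $u_1\le\sum_j1_{S_r^j}$, the claim follows.
\end{proof}

When the stabilizers in $\partial H$ are normal, no rate of averaging is required.

\begin{prop}\label{prop:normal}
Let $N\triangleleft\Gamma$ be $C^*$-simple, and let $H$ be tethered in $N$. If $H/\Rad(H)$ is $C^*$-simple, then $H=N$.
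\end{prop}
\begin{proof}
Suppose that $H\ne N$. Let $\Omega=N/H$, with base point $x_0$. For $x\in\Omega$, let $H_x$ be its stabilizer in $N$ and $K_x=\Rad(H_x)$. Then $gK_xg^{-1}=K_{gx}$, and a set covers $H_x$ exactly when it meets $K_x$.

Write $\Mov(\Lambda)$ for the set of points of $\Omega$ not fixed by a subgroup $\Lambda\le N$. Call a subset of $\Omega$ \emph{bounded} if it lies in $\Mov(\Lambda)$ for some finitely generated $\Lambda$. The set $\{x_0\}$ is bounded. Since $H$ is tethered, for each bounded $V$ there is a finite subset of $N\setminus\{e\}$ which meets $K_x$ for all $x\in V$. If $\Lambda$ normalizes $W\le N$, then $\Lambda$ permutes the $W$-orbits. We write $\Lambda[Wy]$ for the stabilizer in $\Lambda$ of the orbit $Wy$.

\step{1} For each bounded $V$, there is a finitely generated $\Lambda\le N$ with the following property. If $W\le N$ is amenable and normalized by $\Lambda$, then $\Lambda[Wy]$ is not large in $\Lambda$ for any $y\in V$. In particular, $WV\subset\Mov(\Lambda)$.

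Let $F\subset N\setminus\{e\}$ be a finite set meeting $K_y$ for all $y\in V$. Since $\Rad(N)$ is trivial, each element of $F$ has finitely many conjugates which generate a non-amenable group. So there is a finitely generated $\Lambda\supset F$ with $F\cap\Rad(\Lambda)=\emptyset$.

Given $W$ and $y$, put $G=W\Lambda$. The amenable group $W(K_y\cap G)$ is normalized by $W(H_y\cap G)$, which contains $\Lambda[Wy]$. Its intersection with $\Lambda$ meets $F$. By Lemma~\ref{lem:large}, $\Lambda[Wy]$ is not large. In particular, $\Lambda[Wy]\ne\Lambda$, so $Wy$ contains no point fixed by $\Lambda$.

\step{2} There are bounded sets $x_0\in U\subset V$ such that $K_xU=U$ for all $x\notin V$.

Put $V_0=\{x_0\}$. For $i=0,1,2$, let $\Lambda_i$ be given by Step-1 for $V_i$, and put $V_{i+1}=\Mov(\Lambda_i)\supset V_i$. Let $R_i$ consist of the elements of $N$ which fix every point outside $V_i$. Then $\Lambda_i\le R_{i+1}\le R_3$.

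By Step-1, an amenable subgroup normalized by $R_3$ maps $V_i$ into $V_{i+1}$ for $i\le2$. It therefore conjugates $R_i$ into $R_{i+1}$. This applies to $W=\Rad(R_3)$. It also applies to $K_x$ for $x\notin V_3$, because $R_3\le H_x$. For such $x$, we obtain
\begin{equation}\label{eq:congruence}
ktk^{-1}t^{-1}\in K_x\cap R_3\subset W,\qquad k\in K_x,\ t\in R_2.
\end{equation}
Let $\Lambda=\Lambda_0$, $V=V_3$, and
\[U=\{y\in\Omega:\Lambda[Wy]\text{ is not large in }\Lambda\}.\]
Then $x_0\in U\subset V_1$. Fix $y\notin U$, $x\notin V$ and $k\in K_x$. It suffices to show that $ky\notin U$.

The group $W'=[W,\Lambda]$ is normal in $W\Lambda$ and is contained in $W\cap R_2$. The group $\Lambda[Wy]$ acts on the set of $W'$-orbits in $Wy$, and this action commutes with the transitive action of $W$. The centralizer of a transitive action of $W$ acts freely and is isomorphic to a subquotient of $W$. Hence $\Lambda[W'y]$ is normal in $\Lambda[Wy]$ with amenable quotient. So it is large in $\Lambda$.

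Let $t\in\Lambda[W'y]$, say $ty=wy$ with $w\in W'$. Then
\[(ktk^{-1})ky=(kwk^{-1})ky.\]
By \eqref{eq:congruence}, we have $ktk^{-1}\in Wt$ and $kwk^{-1}\in W$. Thus $t\in\Lambda[Wky]$. So $\Lambda[Wky]$ is large, and $ky\notin U$.

\step{3} The group $N$ does not have Powers averaging.

Let $F\subset N\setminus\{e\}$ be a finite set meeting $K_x$ for all $x\in V$. Given $g_1,\dots,g_n\in N$, put $x_j=g_jx_0$ and $F_j=g_jFg_j^{-1}$. By amenability, we can successively choose non-empty finite sets $\Phi_i\subset K_{x_i}$ such that $|c\Phi_i\cap\Phi_i|\ge|\Phi_i|/2$ for every $c\in K_{x_i}$ of the form $\gamma^{-1}f\gamma$, with $f\in\bigcup_jF_j$ and $\gamma\in\Phi_1\cdots\Phi_{i-1}$.

Let $\Xi=\Phi_1\times\dots\times\Phi_n$. For $(k_1,\dots,k_n)\in\Xi$, write $\gamma_0=e$, $\gamma_i=k_1\cdots k_i$ and $y_i=\gamma_{i-1}x_i$. Note that $\gamma_i\gamma_{i-1}^{-1}\in K_{y_i}$. For each $j$, some $y_i$ lies in $g_jV$. Indeed, if none of $y_1,\dots,y_{j-1}$ does, then $\gamma_{j-1}$ preserves $g_jU$ by Step-2, and so $y_j\in g_jU$. Let $\Xi_f$ be the set of tuples for which $f\in K_{y_i}$ for some $i$. We have shown that
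\[\Xi=\bigcup_{f\in F_j}\Xi_f,\qquad 1\le j\le n.\]

Fix $f\in\bigcup_jF_j$. For a tuple in $\Xi_f$, take the least $i$ with $f\in K_{y_i}$, and replace $k_i$ by $(\gamma_{i-1}^{-1}f\gamma_{i-1})k_i$. This changes $\gamma_n$ to $f\gamma_n$. Whether the least index equals $i$ depends only on $k_1,\dots,k_{i-1}$. So the operation is injective, and it sends at least half of $\Xi_f$ into $\Xi$.

Let $\beta$ be the distribution of $\gamma_n$ for a uniformly random tuple in $\Xi$, and let $\xi=\sqrt\beta$. Then
\[\langle\lambda(f)\xi,\xi\rangle\ge\sum_{\gamma\in N}\min\{\beta(\gamma),\beta(f\gamma)\}\ge\frac{|\Xi_f|}{2|\Xi|}.\]
Summing, we obtain $\|\sum_j\sum_{f\in F_j}\lambda(f)\|\ge n/2$. Since $g_1,\dots,g_n$ were arbitrary, this contradicts the $C^*$-simplicity of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A$ be a unital invariant $C^*$-subalgebra. The group $N=N_\A$ is $C^*$-simple. By Propositions~\ref{prop:tether} and~\ref{prop:inner}, it suffices to show that no proper subgroup $H$ of $N$ is tethered. In case (a), this is Proposition~\ref{prop:normal}.

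In case (b), choose $r>1/c$ and $s\in N\setminus H$. Starting from $S_0=\{s,s^{-1}\}$, tethering provides sets $S_0\subset\dots\subset S_r$ as in Proposition~\ref{prop:ladder}. Then $n^{1-1/r}\le|S_r|n^{1-c}$ for all large $n$, which is impossible.

In case (c), let $S$ be a finite generating set of $N$. No conjugate of $H$ contains $S$, so a single finite set covers all of them. The stabilizer of a point of $\partial H$ is then an amenable confined subgroup of $\Gamma$. This contradicts $C^*$-simplicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The condition is necessary by \cite[Theorem~1.4]{AJ}. If $\Rad(\Gamma)$ is trivial, then $\Gamma$ is $C^*$-simple and satisfies (a), by Example~\ref{ex:rad}. So Theorem~\ref{thm:main} applies.

In the remaining case, $\Gamma$ is simple and amenable, and it satisfies $(*)$ by Example~\ref{ex:amenable}. Let $\A\ne\CC$ be unital and invariant. Then $N_\A=\Gamma$. Fix $s\ne e$. By Proposition~\ref{prop:tether}, for each $\pi$ there is a finite $F\subset\Gamma\setminus\{e\}$ such that every conjugate of $H_\pi$ contains $s$ or meets $F$. So $H_\pi$ is confined, and hence equals $\Gamma$. Proposition~\ref{prop:inner} gives $\A=C_r^*(\Gamma)$.
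\end{proof}

\section{Towards the Conjecture}

Let $\Gamma$ now be any countable $C^*$-simple group. By Propositions~\ref{prop:tether} and~\ref{prop:inner}, the conjecture holds for $\Gamma$ provided that no normal subgroup of $\Gamma$ has a proper tethered subgroup. We do not know this in general. Under either hypothesis of Theorem~\ref{thm:all}, however, we have enough control of the subgroups $H_\pi$ to conclude.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Clearly (1) implies (3). It implies (2) because normal subgroups of $\Gamma$ are $C^*$-simple.

Assume (2). Put $N=N_\A$, and let $N_0\triangleleft N$ consist of the elements which act on $\A$ by inner automorphisms. For $g\in N$, let $Y_g$ be the set of pure states $\varphi$ of $\A$ with $g\in H_{\pi_\varphi}$. Equivalent pure states are conjugate by a unitary of $\A$, while inequivalent ones are at distance $2$. So $Y_g$ is the union of the relatively weak$^*$-closed sets
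\[\{\varphi:\|\varphi\circ\Ad\lambda(g)-\varphi\circ\Ad u\|\le1\},\]
where $u$ runs over a countable dense set of unitaries of $\A$.

If $g\notin N_0$, Kishimoto's theorem gives an irreducible $\pi$ with $g\notin H_\pi$. As $\pi$ is faithful, its vector states are dense among the pure states. Hence $Y_g$ is meager. The pure state space of $\A$ is Polish, so there is an irreducible $\pi$ with $H_\pi=N_0$. The $C^*$-simple group $N_0$ acts freely on $\partial N_0$, so no set covers it. Proposition~\ref{prop:tether} forces $N_0=N$. Now Proposition~\ref{prop:inner} gives (1).

Assume (3). The algebra generated by any family of subalgebras of the form (1) is again of this form. So we may suppose that $\A$ is generated by $1$ and the conjugates of a single $a\in\CC\Gamma$. Then $N=N_\A$ is the normal closure of the finite set $\supp a$. By Proposition~\ref{prop:tether}, there is a finite symmetric generating set $F\not\ni e$ of $\langle\supp a\rangle$ which covers every $H_\pi$ not containing $F$.

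If some $H_\pi$ is proper in $N$, then one of its conjugates $H$ does not contain $F$. Proposition~\ref{prop:ladder} applies to $H$ with $S_0=\dots=S_r=F$, for every $r$. Letting $r\to\infty$ gives
\[\Big\|\sum_{j=1}^n\sum_{f\in F}\lambda(g_jfg_j^{-1})\Big\|\ge n\qquad\text{for all }g_1,\dots,g_n\in\Gamma.\]
This contradicts Powers averaging. So $H_\pi=N$ for every $\pi$, and Proposition~\ref{prop:inner} gives (1).
\end{proof}

\begin{remark}
A counterexample to the conjecture would be a non-simple algebra $\A$ for which $N_\A$ is not finitely generated. For some $\pi$, the group $H_\pi/\Rad(H_\pi)$ would fail to be $C^*$-simple. In addition, $\Gamma$ would have Powers averaging but not polynomial averaging. We do not know whether such an example exists. The obstacle to extending Proposition~\ref{prop:normal} is its Step-2, which needs the stabilizers in $\partial H_x$ to be normalized by $R_3$.
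\end{remark}

\end{document}
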